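\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{fac}[teo]{Fact}
\newtheorem{rem}[teo]{Remark}
\newenvironment{proof}{\par\noindent{\it Proof}:\ }{\hfill$\Box$\par\medskip}

\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\KY}{K\langle Y\rangle}
\newcommand{\re}{\operatorname{Re}}

\title{Meromorphic Solutions of\\ Birational Delay-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Notation}

$\MM$, the field of meromorphic functions of $z=x+it\in\CC$.\\
$\si$ and $D$, the operators $\si u(z)=u(z+1)$ and $Du=u'$.\\
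$K\{Y\}$, the ring of differential polynomials over $K$ in $Y=(Y_1,\ldots,Y_n)$.\\
$\KY$, its field of fractions.\\
$\log^-u=\max(0,-\log u)$.\\
$C$ and $c$, positive constants which may change from line to line.

\section*{Foreword}

Delay-differential equations have been studied as relatives of the Painlev\'e equations since Quispel, Capel and Sahadevan \cite{QCS} obtained
\begin{equation}\label{qcs}
aw(z)-bw'(z)=w(z)\big(w(z+1)-w(z-1)\big)
\end{equation}
by reduction of an integrable lattice; see \cite{GRM} and \cite{St}. Two tests of integrability concern us here. The first is algebraic and is due to Viallet \cite{Vi}: one reads the equation as a birational recurrence and asks whether the degrees of its iterates grow slowly. The second is analytic. Ablowitz, Halburd and Herbst \cite{AHH} proposed the existence of sufficiently many meromorphic solutions of finite order as the Painlev\'e property for difference equations. Halburd and Korhonen \cite{HK} carried this idea over to delay equations. In the families they consider, a solution of slow growth with enough zeros forces the equation to be (\ref{qcs}) or
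\begin{equation}\label{hk}
w(z+1)-w(z-1)=\frac{(\alpha+\beta z)w'(z)+\big(\gamma(\alpha+\beta z)-\beta\big)w(z)}{w(z)^2}.
\end{equation}

Results of this kind start from a meromorphic solution and do not produce one. For linear difference equations the existence question has a complete answer:

\smallskip\noindent
{\bf Theorem} (Praagman \cite{Pr}). {\it If $A\in GL_n(\MM)$, then $\si X=AX$ has a solution in $GL_n(\MM)$.}

\smallskip
There are also existence theorems for linear delay-differential equations \cite{Na}, for first-order nonlinear difference equations (\cite{Sh1}, \cite{Ya}, \cite{HKLM}) and for some difference Painlev\'e equations \cite{Sh2}. For nonlinear delay-differential equations we know of no general theorem, only of special solutions such as rational and elliptic ones (\cite{HK}, \cite{Be}). Viallet \cite[\S5]{Vi} describes the passage from the recurrence to a solution as a hard interpolation problem. The recurrence treats the germs at $z$ and at $z+1$ as separate objects, whereas each must be the analytic continuation of the other.

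The aim of this paper is to solve this problem for every birational system
$$y(z+1)=\Phi\big(z,y(z),y'(z),\ldots,y^{(k)}(z)\big),$$
and to show that polynomial degree growth gives many solutions of finite order. The results are described below.

\medskip\noindent{\bf Section 1} contains the definitions and the facts from function theory which we use.

\medskip\noindent{\bf Section 2} constructs a solution on a vertical strip of width slightly more than $1$. We interpolate between given data $f$ on the left edge and $\Phi(f)$ on the right edge, and correct the error. The linearized problem is treated by Cauchy integrals, as in the lemmas of Cousin and Cartan. Its solution loses derivatives, so we use Newton's method on shrinking domains, after Kolmogorov and Moser \cite{Mo1}.

\medskip\noindent{\bf Section 3} continues this solution to the plane. A solution is called generic if its components are differentially independent over the field of coefficients.

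\smallskip\noindent
{\bf Theorem \ref{main1}} {\it Every birational system with meromorphic coefficients has generic solutions meromorphic in $\CC$.}

\medskip\noindent{\bf Section 4} bounds the Nevanlinna characteristic.

\smallskip\noindent
{\bf Theorem \ref{main2}} {\it Every birational system with rational coefficients has generic solutions with $T(r,y)=O(e^{Cr})$. If its degrees grow polynomially, it has generic solutions of finite order. In both cases these solutions approximate arbitrary smooth data on compact segments of almost every vertical line.}

\smallskip
We do not prove a converse, and we do not determine the least possible order.

\medskip\noindent{\bf Section 5} checks the hypothesis on degrees for (\ref{qcs}) and (\ref{hk}). In particular the non-autonomous equation (\ref{hk}) has differentially transcendental meromorphic solutions of finite order (\ref{painleve}).

\section{Preliminaries}

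\subsection{Birational Systems}

Throughout, $K$ is a countable subfield of $\MM$ closed under $\si$, $\si^{-1}$ and $D$. The coefficients of any finite system lie in such a field.

\begin{defi}
Let $\Phi\in\KY^n$. The system $\si y=\Phi(y)$ is birational if $Y\mapsto\Phi$ defines an automorphism of the differential field $\KY$ over $K$. A generic solution is a solution $y\in\MM^n$ whose components are differentially independent over $K$.
\end{defi}

From now on $\Phi$ is birational. Then $\si$ extends to an automorphism of $\KY$ which commutes with $D$ and sends $Y$ to $\Phi$.

\begin{rem}\upshape
A generic solution is the same thing as a $K$-embedding of the difference-differential field $\KY$ in $\MM$. It remains differentially independent over $K(\CC)$, since constants are differentially algebraic.

The equations of \cite{Vi} are birational, and so is every equation
$$w(z+1)-w(z-1)=R(z,w,w',\ldots,w^{(k)})$$
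with $R$ rational in $w$ and its derivatives: take $y=(\si^{-1}w,w)$. The class is closed under composition, so derivatives of all the unknowns may occur. It does not contain the recurrences, such as most of those in \cite{GRM}, in which each step requires solving a differential equation.
\end{rem}

For $R\in\KY^n$ let $dR=\sum_j(\partial R/\partial Y^{(j)})D^j$. This is an $n\times n$ matrix of linear differential operators over $\KY$. We put $A=d\Phi$.

\begin{lem}\label{inverse}
There is a matrix $B$ of differential operators over $\KY$ with $AB=1$.
\end{lem}

\begin{proof}
Let $\Psi$ satisfy $\Phi(\Psi)=\Psi(\Phi)=Y$. The chain rule gives $(d\Phi)(\Psi)\,d\Psi=1$. Apply the automorphism $Y\mapsto\Phi$ to the coefficients and take $B=(d\Psi)(\Phi)$.
\end{proof}

\begin{defi}\label{degrees}
Suppose $K\subset\CC(z)$. For $m\in\ZZ$ write $\si^mY_i=P_{m,i}/P_{m,0}$, where $P_{m,0},\ldots,P_{m,n}\in\CC[z]\{Y\}$ have no common factor. Let $d_m$ be the largest of their total degrees in $Y$ and its derivatives. The degrees grow polynomially if $d_m=O(|m|^C)$ as $m\to\pm\infty$.
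\end{defi}

The weights of \cite{Vi} are computed in homogeneous coordinates, and differ from $d_m$ by a factor $O(1+|m|)$.

\begin{lem}\label{deg}
The $P_{m,i}$ have order $O(|m|)$, and $d_m\leq C^{|m|}$. Their degree in $z$ is at most $C\sum_{|l|\leq|m|}(1+|l|)d_l$.
\end{lem}

\begin{proof}
By symmetry take $m\geq0$. Let $k$ be the order of $\Phi$. The identity $\si^{m+1}Y=\si^m(\Phi)$ expresses $\si^{m+1}Y$ as a rational function of fixed degree in the $D^j\si^mY$, $j\leq k$. These have the common denominator $P_{m,0}^{k+1}$. So the order increases by at most $k$, and $d_{m+1}\leq Cd_m$.

We can also obtain $\si^{m+1}Y$ from $\si^mY$ by replacing $z$ by $z+1$ and $Y^{(j)}$ by $D^j\Phi$, $j\leq km$. Over a common denominator these derivatives have degree $O(m+1)$ in $z$. So the degree in $z$ increases by at most $C(m+1)d_m$.
\end{proof}

\subsection{Meromorphic Functions}

\begin{fac}\label{arak}\textup{(Arakelyan; see \cite{Ga})}
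Let $E\subset\CC$ be closed, and suppose that its complement in the Riemann sphere is connected and locally connected at $\infty$. Then every function continuous on $E$ and holomorphic in its interior is a uniform limit on $E$ of entire functions.
\end{fac}

\begin{fac}\label{minmod}\textup{(\cite{Ti}, Chapter VIII)}
Let $u\neq0$ be entire of order at most $1$, with zeros $a$. Then $\sum(1+|a|)^{-2}<\infty$, and $\log|u(z)|=O(1+|z|^2)$ outside the discs $|z-a|<(1+|a|)^{-2}$.
\end{fac}

\begin{fac}\label{mahler}\textup{(Mahler \cite{Ma})}
Let $Q\neq0$ be a polynomial of degree at most $d$ in $N$ variables, and let $\|Q\|$ be the sum of the moduli of its coefficients. The mean of $\log|Q|$ on the unit torus is at least $\log\|Q\|-Nd\log2$.
\end{fac}

Let $y\in\MM^n$, and write $y_i=G_i/G_0$ with $G=(G_0,\ldots,G_n)$ entire and without common zeros. Let $\mu_y$ be the Riesz measure of $\log|G|$, where $|G|$ is the Euclidean norm. A representation with common zeros gives a larger measure. We use the characteristic
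$$T(r,y)=\int_0^r\mu_y(|z|\leq s)\,\frac{ds}{s}.$$
It bounds the Nevanlinna characteristic of each $y_i$, up to $O(1)$.

\begin{rem}\label{repr}\upshape
If $y$ is holomorphic at $0$, then on each disc $|z|<R$ it has a representation with $G_0(0)=1$ and $\log|G|\leq T(R,y)+C$. Indeed, divide $G$ by $e^h$, where $\re h$ is the Poisson integral of $\log|G|$, and use Jensen's formula.
\end{rem}

\begin{lem}\label{sub}
Let $U\leq M$ be subharmonic on $|z|<R$, and suppose that $U(z_0)\geq-M$ for some $z_0$ with $|z_0|\leq(1-\kappa)R$.
\begin{enumerate}
\item The Riesz mass of $U$ on $|z|\leq(1-\kappa)R$ is at most $CM/\kappa^2$.
\item If $\kappa=1/2$ and $R\geq2$, then $\int_I\max(0,-U)\leq CM\log R$ for every segment $I$ of length $1$ in $|z|\leq R/2$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $M-U$ is the sum of a non-negative harmonic function and the Green potential of the Riesz measure. Its value at $z_0$ is at most $2M$. The Green function satisfies $g(z_0,\zeta)\geq c\kappa^2$ for $|\zeta|\leq(1-\kappa)R$, which gives (1).

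For (2), the harmonic part is $O(M)$ on $I$ by Harnack's inequality. Moreover $\int_Ig(z,\zeta)|dz|\leq Cg(z_0,\zeta)\log R$. This follows from Harnack's inequality if $|\zeta|\geq3R/4$, and by direct integration otherwise.
\end{proof}

\section{The Gluing Problem}

In this section we solve the system on one strip. We fix $f\in\MM^n$, differentially independent over $K$, and let $F$ be the field generated over $K$ by the components of the $\si^mD^jf$. It is countable. Hence, for all but countably many $x_0$, no non-zero element of $F$ has a zero or a pole on the line $x=x_0$. We fix such a line and translate it to $x=0$. We call it the axis.

\subsection{Weights}

Let $\rho:\RR\to(0,1/20]$ be Lipschitz with constant $1/20$, and let $\varphi,\psi$ be entire. We put
$$\Omega_s=\{|x|<s\rho(t)\},\qquad S_s=\{-s\rho(t)<x<1+s\rho(t)\},\qquad W(t)=e^{\re\varphi(it)}.$$
A function of $z=x+it$ is called \emph{moderate} if it is $O(W(t)^\ep)$ for every $\ep>0$.

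\begin{defi}\label{weight}
The triple $(\rho,\varphi,\psi)$ is a weight if:
\begin{enumerate}
\item $W\geq1$, and $1+|t|$ and $1/\rho(t)$ are moderate.
\item $\re\varphi(\zeta)=\log W(t)+O(1)$ whenever $|\zeta-it|\leq6\rho(t)$.
\item On $\Omega_6$ we have $\re\varphi(z\pm1)\geq-C$ and
$$\re\psi(z)\leq-1-\log W(t),\qquad\re\psi(z+1)\geq1+\log W(t).$$
\end{enumerate}
It is adapted to a finite set $\Sigma\subset F$ if the elements of $\Sigma$ are holomorphic and moderate on $\Omega_6$, and all elements of $F$ are moderate on the axis.
\end{defi}

\begin{lem}\label{weights}
Every finite set $\Sigma\subset F$ has an adapted weight.
\end{lem}

\begin{proof}
Every positive continuous function on $\RR$ has a positive minorant with Lipschitz constant $1/20$. As $F$ is countable, we can therefore choose $\delta:\RR\to(0,1/20]$ with this Lipschitz constant and with the following properties. The function $1+|t|$ and each element of $F$ are $O(1/\delta)$ on the axis. The elements of $\Sigma$ are holomorphic and bounded by $1/\delta(t)$ on $E=\{|x|\leq\delta(t)\}$.

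For $|x|<2\delta(t)$ put
$$\varphi_0(z)=\int_\RR\exp\Big(\frac{(z-i\tau)^2}{\delta(\tau)^2}\Big)\frac{d\tau}{\delta(\tau)^2}.$$
If $|t-\tau|\leq4\delta(t)$, then $\delta(\tau)$ is comparable to $\delta(t)$ and the integrand is $O(\delta(t)^{-2})$. Otherwise $x^2\leq(t-\tau)^2/4$ and the integrand is $O((t-\tau)^{-2})$. So $\varphi_0$ is holomorphic and $|\varphi_0|\leq C/\delta(t)$. On the axis the integrand is positive, and $\varphi_0(it)\geq c/\delta(t)$.

Let $\rho=c\delta^2$ with $c$ small. By Cauchy's inequality, $|\varphi_0(\zeta)-\varphi_0(it)|\leq1$ for $|\zeta-it|\leq6\rho(t)$. Now apply \ref{arak} to the union of $E-1$, $E$ and $E+1$. Choose $\varphi$ within $1$ of $\varphi_0+1$ on $E$, and within $1$ of $0$ on $E\pm1$. Choose $\psi$ within $1$ of $-\varphi_0-5$ on $E$, and within $1$ of $\si^{-1}\varphi_0+5$ on $E+1$. Then $\varphi_0(it)\leq\log W(t)\leq\varphi_0(it)+2$. In particular $1/\delta$ is moderate, and all the conditions follow.
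\end{proof}

Given a weight, we write $\|g\|_{s,a}=\sup_{\Omega_s}|g|W^a$. Let $1\leq s'<s\leq6$ and $z\in\Omega_{s'}$. The disc of centre $z$ and radius $(s-s')\rho(t)/2$ lies in $\Omega_s$, and $W$ varies on it by a bounded factor. So, for $g$ holomorphic on $\Omega_s$,
\begin{equation}\label{cauchy}
\|g^{(j)}\|_{s',a-\ep}\leq C(s-s')^{-j}\|g\|_{s,a},
\end{equation}
where $C$ depends on $j$, $a$ and $\ep>0$.

\begin{lem}\label{split}
Let $4\leq s\leq5$ and $a\geq1$. Let $g$ be holomorphic on $\Omega_s$, with $\|g\|_{3,a}<\infty$. Then $g=g^-+g^+$, where $g^\pm$ is holomorphic on $\{\pm x>-s\rho(t)\}$ and depends linearly on $g$. If $\|g\|_{3,a}\leq1$, the following hold for each $j$, uniformly in $g$ and $s$:
\begin{enumerate}
\item $D^j(e^{(a-1)\varphi}g^\pm)$ is bounded on $\{\pm x>-\rho(t)\}$.
\item $D^jg^\pm=O(W^{1-a+\ep})$ on $\Omega_s\cap\{\pm x\geq0\}$, and $\si^{\pm1}D^jg^\pm$ is moderate on $\Omega_s$.
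\end{enumerate}
Moreover $\|g^\pm\|_{s,a-1}\leq C\|g\|_{s,a}$.
\end{lem}

\begin{proof}
The function $G=e^{(a-1)\varphi}g$ is $O(1/W)$ on $\Omega_3$. Cauchy's formula on $\Omega_2$ gives $G=G^-+G^+$, where $G^\pm$ is the integral along the curve $x=\mp2\rho(t)$. The identity $G^\pm=G-G^\mp$ continues $G^\pm$ to the stated domain. Put $g^\pm=e^{(1-a)\varphi}G^\pm$.

A point with $\pm x>-\rho(t)$ is at distance at least $\rho(\tau)/2$ from $\mp2\rho(\tau)+i\tau$. Since $\int W^{-1}\rho^{-j-1}d\tau<\infty$, we get (1). On $\Omega_6$ the factor $e^{(1-a)\varphi}$ is $O(W^{1-a})$, and its translates by $\pm1$ are bounded. So (2) follows from (1) and (\ref{cauchy}). For the last assertion use (1) on one half of $\Omega_s$, and $g^\pm=g-g^\mp$ on the other.
\end{proof}

The point of (2) is that all derivatives of $g^+$ are controlled up to the right boundary of $\Omega_s$, with no shrinking of the domain.

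\subsection{The Linearized Equation}

Let $B$ be as in \ref{inverse}. Let $k\geq1$ bound the order of $\Phi$, the order of $B$, and the orders in $Y$ of the coefficients of $B$. Let $\mathcal R$ consist of the components of $\Phi$, and of the coefficients of $A$ and $B$ with their first $k$ derivatives. Write each element of $\mathcal R$ as a quotient of polynomials in $Y,\ldots,Y^{(2k)}$. Let $\Sigma$ consist of:
\begin{itemize}
\item the coefficients of these polynomials, and the inverses of the denominators evaluated at $f$;
\item the components of $f,\ldots,f^{(2k)}$, of $\si f$ and of $\si^{-1}\Phi(f)$;
\item the images under $\si$ of the coefficients of $B(f)$.
\end{itemize}
We fix a weight adapted to $\Sigma$.

Call a holomorphic map $u:\Omega_s\to\CC^n$ \emph{$\eta$-close} if $\|u^{(j)}-f^{(j)}\|_{s,5}\leq\eta$ for $j\leq2k$. For small $\eta$, each denominator keeps at least half its modulus on the polydisc of radius $\eta W^{-5}$ around the jet of $f$. So the elements of $\mathcal R$ and their partial derivatives of order at most $2$ have moderate bounds there. Hence, uniformly for $\eta$-close $u$ and $u+h$, and for $R\in\mathcal R$, the function $R(u)$ is moderate and
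\begin{gather}
R(u)-R(f)=O(\eta W^{-5+\ep}),\label{lip}\\
|\Phi(u+h)-\Phi(u)-A(u)h|\leq CW\max_{j\leq k}|h^{(j)}|^2.\label{taylor}
\end{gather}

For $\lambda\geq20$ we define a meromorphic cut-off function $\chi=1/(1+e^{-\lambda\psi})$. By \ref{weight},
\begin{equation}\label{chi}
|\chi|,\ |1-\si\chi|\leq2e^{-\lambda}W^{-20}\quad\text{on }\Omega_6.
\end{equation}
Let $\Delta\neq0$ be an entire function whose products with $f$, with $\si^{-1}\Phi(f)$ and with the coefficients of $B(f)$ are entire. Put $H=\Delta(1+e^{\lambda\psi})$, so that $H\chi=\Delta e^{\lambda\psi}$ and $H(1-\chi)=\Delta$. Finally let $\Theta$ be the sum of the moduli of the entire functions
$$\Delta e^{\lambda\psi}e^{-9\si^{-1}\varphi},\qquad\Delta e^{-12\varphi},\qquad\Delta\,b\,D^j(e^{-9\varphi}),$$
where $b$ runs through the coefficients of $B(f)$ and $j\leq k$.

\begin{prop}\label{linear}
There are $\eta>0$ and $C$ such that the following holds for all large $\lambda$. Let $4\leq s\leq5$, let $u$ be $\eta$-close on $\Omega_s$, and let $g:\Omega_s\to\CC^n$ be holomorphic with $\|g\|_{s,10}<\infty$. Then there is $h$, meromorphic on $S_s$ and holomorphic on $\Omega_s\cup(\Omega_s+1)$, such that:
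\begin{enumerate}
\item $\si h-A(u)h=g$ on $\Omega_s$.
\item $\|h^{(j)}\|_{s',6}\leq C(s-s')^{-3k}\|g\|_{s,10}$ for $j\leq2k$ and $4\leq s'<s$.
\item $Hh$ is holomorphic, and $|Hh|\leq C\Theta\|g\|_{s,10}$ on $S_1$.
\end{enumerate}
\end{prop}

\begin{proof}
We first find an approximate solution, linear in $g$. Assume $\|g\|_{s,10}=1$ and put $\eta'=\eta+e^{-\lambda}$. Split $g=g^-+g^+$ by \ref{split} with $a=10$, and define on $\Omega_s$
$$v=\big((1-\chi)^{-1}B(u)-B(f)\big)g^+.$$
By (\ref{cauchy}), (\ref{lip}) and (\ref{chi}), the coefficients of this operator and their first $k$ derivatives are $O(\eta'W^{-5+\ep})$. The derivatives of $g^+$ are $O(W^{-9+\ep})$ on $\Omega_3$ by (\ref{cauchy}), and on $\Omega_s\cap\{x\geq0\}$ by \ref{split}. So on both sets $v$ and its first $k$ derivatives are $O(\eta'W^{-13})$.

Split $v=v^-+v^+$ with $a=13$. Then
\begin{equation}\label{vminus}
D^jv^-=O(\eta'W^{-12+\ep})\quad\text{on the whole of }\Omega_s,\text{ for }j\leq k.
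\end{equation}
For $x\leq0$ this is \ref{split}(2). For $x\geq0$ write $v^-=v-v^+$ and apply \ref{split}(2) to $v^+$.

Now define on $S_s$
$$h=\chi\,\si^{-1}g^--(1-\chi)\big(B(f)g^++v^+\big).$$
It is holomorphic on $\Omega_s\cup(\Omega_s+1)$, and it satisfies (3) by \ref{split}(1). On $\Omega_s$ the definition of $v$ gives
\begin{align*}
h&=-B(u)g^++h_1,&h_1&=\chi\,\si^{-1}g^-+(1-\chi)v^-,\\
\si h&=g^--h_2,&h_2&=(1-\si\chi)\big(g^-+\si(B(f)g^++v^+)\big).
\end{align*}
By \ref{split}, (\ref{cauchy}), (\ref{chi}) and (\ref{vminus}), the functions $h_2$ and $h_1,\ldots,h_1^{(k)}$ are $O(\eta'W^{-11})$ on $\Omega_s$. Also $\|B(u)g^+\|_{(s+s')/2,8}\leq C(s-s')^{-k}$ by (\ref{cauchy}). A second application of (\ref{cauchy}) gives (2).

Since $A(u)B(u)=1$, we have
$$\si h-A(u)h=g-Jg,\qquad\text{where }Jg=A(u)h_1+h_2.$$
The operator $J$ has norm $O(\eta')$ on the Banach space of holomorphic maps with $\|g\|_{s,10}<\infty$. Take $\eta$ small and $\lambda$ large, so that this norm is at most $1/2$. The construction applied to $(1-J)^{-1}g$ gives the result.
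\end{proof}

\subsection{The Nonlinear Equation}

Let $y_0=(1-\chi)f+\chi\,\si^{-1}\Phi(f)$. Note that $Hy_0$ is entire.

\begin{prop}\label{glue}
For all large $\lambda$ there is $y$, meromorphic on $S_1$, such that:
\begin{enumerate}
\item $\si y=\Phi(y)$ on $\Omega_1$.
\item $|y^{(j)}(it)-f^{(j)}(it)|\leq Ce^{-\lambda}j!\,(2/\rho(t))^jW(t)^{-5}$, with $C$ independent of $j$, $t$ and $\lambda$.
\item $Hy$ is holomorphic and $|Hy|\leq|Hy_0|+C\Theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\mathcal E(y)=\si y-\Phi(y)$. We have
$$y_0-f=\chi\big(\si^{-1}\Phi(f)-f\big),\qquad\si y_0-\Phi(f)=(1-\si\chi)\big(\si f-\Phi(f)\big).$$
So $y_0$ is $Ce^{-\lambda}$-close on $\Omega_5$, and $e_0=\|\mathcal E(y_0)\|_{5,10}\leq Ce^{-\lambda}$.

Put $s_\nu=4+2^{-\nu}$ and $\theta=2^{-6k-1}$. Suppose that $y_\nu$ is $\eta$-close on $\Omega_{s_\nu}$ and that $\|\mathcal E(y_\nu)\|_{s_\nu,10}\leq e_0\theta^\nu$. Let $h_\nu$ be given by \ref{linear} for $u=y_\nu$ and $g=-\mathcal E(y_\nu)$, and put $y_{\nu+1}=y_\nu+h_\nu$. Then
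$$\|h_\nu^{(j)}\|_{s_{\nu+1},6}\leq C2^{3k\nu}e_0\theta^\nu\qquad(j\leq2k).$$
The sum of these bounds over all $\nu$ is $O(e_0)$. So $y_{\nu+1}$ is $\eta$-close on $\Omega_{s_{\nu+1}}$ if $\lambda$ is large. By (\ref{taylor}),
$$\|\mathcal E(y_{\nu+1})\|_{s_{\nu+1},10}\leq C2^{6k\nu}e_0^2\theta^{2\nu}\leq Ce_0^2\theta^\nu,$$
which is at most $e_0\theta^{\nu+1}$ if $\lambda$ is large. Neither condition on $\lambda$ depends on $\nu$, so the induction continues.

By \ref{linear}(3), the $Hy_\nu$ converge locally uniformly on $S_1$. Call the limit $Hy$. Then (1) and (3) hold, and $\|y-f\|_{1,5}\leq Ce^{-\lambda}$. Cauchy's inequality on the disc of centre $it$ and radius $\rho(t)/2$ gives (2).
\end{proof}

\section{The Existence Theorem}

To continue $y$ by the recurrence we must know that no denominator vanishes identically on it. This property is inherited from $f$.

\begin{prop}\label{extend}
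The map $y$ of \ref{glue} extends to a generic solution on $\CC$.
\end{prop}

\begin{proof}
Let $P\in K\{Y\}$ be non-zero. Then $1/P(f)\in F$ is moderate on the axis, and so are the coefficients of $P$ and the derivatives of $f$. By \ref{glue}(2), $P(y)-P(f)=O(W^{-4})$ on the axis. As $W\to\infty$, we get $P(y)\neq0$.

Thus $R(y)$ is a meromorphic function on $S_1$ for every $R\in\KY$. On $\Omega_1$ we have $(\si R)(y)=\si(R(y))$, because both sides are homomorphisms of differential fields in $R$ and they agree on $K$ and on $Y$. For $m\in\ZZ$ define
$$y(z+m)=(\si^mY)(y)(z),\qquad z\in S_1.$$
The sets $S_1+m$ cover $\CC$, and only consecutive ones meet. The identity above, with $R=\si^mY_i$, shows that the definitions agree on the overlap $\Omega_1+m+1$. The equation then holds everywhere by analytic continuation.
\end{proof}

Next we provide suitable maps $f$. Let $q\in\CC[z]^n$ and $\ep>0$, and put
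\begin{equation}\label{seed}
f(z)=q(z)+\ep\sum_{l\geq0}\omega_l\frac{z^l}{l!},
\end{equation}
where the $\omega_l$ are independent and uniformly distributed on the unit torus of $\CC^n$. Then $|f^{(j)}(z)|\leq Ce^{|z|}$ for all $j$.

\begin{lem}\label{random}
Let $Q\neq0$ be a complex polynomial of degree at most $d$ in $n(\ell+1)$ variables. For every $z\in\CC$,
$$\mathbb E\log\big|Q\big(f(z),\ldots,f^{(\ell)}(z)\big)\big|\geq\log\|Q\|-Cd(1+\ell+|z|),$$
where $C$ depends only on $n$, $q$ and $\ep$. In particular $f$ is almost surely differentially independent over $K$.
\end{lem}

\begin{proof}
Fix the $\omega_l$ with $l>\ell$. The jet of $f$ at $z$ is an affine function of $(\omega_0,\ldots,\omega_\ell)$. Its linear part is $\ep e^{zN}$, where $N$ is the nilpotent shift. So each coordinate of the inverse map is an affine polynomial of norm at most $e^{C(1+|z|)}$. If $\tilde Q$ is $Q$ written in the variables $\omega_l$, it follows that $\|Q\|\leq e^{Cd(1+|z|)}\|\tilde Q\|$. Now apply \ref{mahler} to $\tilde Q$.

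For the last assertion, evaluate each of the countably many non-zero $P\in K\{Y\}$ at a point where its coefficients are finite and not all zero.
\end{proof}

\begin{teo}\label{main1}
Every birational system over $K$ has a generic solution in $\MM^n$. More precisely, let $f\in\MM^n$ be differentially independent over $K$. For all but countably many $x_0$ there is a sequence of generic solutions $y$ such that $y-f$ and each of its derivatives tend to $0$ uniformly on the line $x=x_0$.
\end{teo}

\begin{proof}
Choose a weight by \ref{weights}, apply \ref{glue} and \ref{extend}, and let $\lambda\to\infty$. Such maps $f$ exist by \ref{random}.
\end{proof}

\section{The Growth of Solutions}

We now assume that the coefficients are rational. Enlarging $K$, we take $K=K_0(z)$ with $K_0\subset\CC$ countable. To treat polynomial and exponential growth together, we let $\Lambda(r)$ be either $1+r$ or $e^r$. We begin with explicit weights.

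\begin{lem}\label{explicit}
Let $f$ be entire of order at most $1$. For almost every $x_0$ the following holds after translating $x_0$ to $0$. For every finite $\Sigma\subset F$ and every positive multiple $p$ of $4$, there is an adapted weight such that $\log W(t)\geq c\Lambda(|t|)^p$ for $|t|\geq1$, and such that $1/\rho(t)$, $\varphi(z)$ and $\psi(z)$ are $O(\Lambda(|z|)^C)$.
\end{lem}

\begin{proof}
The field $F$ is the field of fractions of the countable ring generated over $K_0[z]$ by the $\si^mD^jf_i$. This ring consists of entire functions of order at most $1$. By \ref{minmod} and the Borel--Cantelli lemma, almost every $x_0$ has the following property: each non-zero element of the ring has no zero on the line $x=x_0$, and only finitely many zeros $a$ with $|\re a-x_0|\leq2(1+|a|)^{-2}$. Then every element of $F$ is $\exp O(1+t^2)$ on the axis. The same bound holds on $\Omega_6$ for the elements of $\Sigma$, provided that $\rho\leq c(1+|t|)^{-4}$ with $c$ small.

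If $\Lambda(r)=1+r$, take
$$\varphi=z^p,\qquad\psi=5(z-\tfrac12)^{p+1}+C(z-\tfrac12),\qquad\rho=c(1+|t|)^{-p}.$$
For bounded $\xi$ we have $\re(\xi+it)^p=t^p+O(1+t^{p-2})$ and $\re(\xi+it)^{p+1}=\xi\big((p+1)t^p+O(1+t^{p-2})\big)$. So \ref{weight} holds for $C$ large and $c$ small.

If $\Lambda(r)=e^r$, take
$$\varphi=\cos(2\pi pz),\qquad\psi=-4\cos((2p+1)\pi z),\qquad\rho=ce^{-2\pi p|t|}.$$
Here $\si\varphi=\varphi$ and $\si\psi=-\psi$. For $c$ small, $\re\psi\leq-2\cosh((2p+1)\pi t)$ on $\Omega_6$, and again \ref{weight} holds.
\end{proof}

\begin{lem}\label{clear}
Let $G_0\neq0$ and $G$ be holomorphic and bounded by $M\geq1$ on a disc of radius $\kappa\leq1$. Then $N_j=G_0^{j+1}D^j(G/G_0)$ is holomorphic, and its modulus at the centre is at most $((j+1)^2M/\kappa)^{j+1}$.
\end{lem}

\begin{proof}
Use $N_{i+1}=G_0N_i'-(i+1)G_0'N_i$, and reduce the radius by $\kappa/(j+1)$ at each step.
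\end{proof}

\begin{teo}\label{main2}
Let $\si y=\Phi(y)$ be a birational system with rational coefficients.
\begin{enumerate}
\item It has a generic solution with $T(r,y)=O(e^{Cr})$.
\item If its degrees grow polynomially, it has a generic solution of finite order.
\end{enumerate}
For almost every $x_0$ and every compact segment $I$ of the line $x=x_0$, the solutions in \textup{(1)}, respectively \textup{(2)}, which have no pole on $I$ are dense in $C^\infty(I,\CC^n)$.
\end{teo}

\begin{proof}
Take $\Lambda(r)=e^r$ for (1) and $\Lambda(r)=1+r$ for (2). Throughout, $r$ is large, $L=\Lambda(r)$ and $|m|\leq r+1$. Exponents written $O(1)$ do not depend on $r$ or $m$. By \ref{deg} the $P_{m,i}$ have order at most $\ell=O(r)$, and total degree $L^{O(1)}$ in all their variables, $z$ included. Scale them so that the largest of all their coefficients has modulus $1$, and let $R_m$ be one of them in which this coefficient occurs. Put $N=(\ell+1)d_m$.

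To bound $\mu_y$ on the $m$-th strip we need lower bounds for $R_m(y)$ along the axis. Far from the origin they come from $f$. Near the origin we obtain them in terms of the characteristic of $y$ on a much smaller disc.

\smallskip\noindent{\bf Step 1: the choice of $f$.}
Let $f$ be as in (\ref{seed}), and fix $x_0$. As a polynomial in $Y,\ldots,Y^{(\ell)}$, the element $R_m$ has a coefficient $u\in\CC[z]$ whose own largest coefficient has modulus $1$. Then $|u|\geq1$ somewhere on the unit circle. By \ref{sub}(2), the integral of $\log^-|u(x_0+it)|$ over $|t|\leq r+3$ is at most $L^{O(1)}$. On this segment $\log|R_m(f)|\leq L^{O(1)}$. So \ref{random} shows that
$$X_r=\sum_{|m|\leq r+1}\int_{|t|\leq r+3}\log^-|R_m(f)(x_0+it)|\,dt$$
has expectation at most $L^{O(1)}$. Apply Markov's inequality and the Borel--Cantelli lemma for integer $r$, and note that $X_r$ increases with $r$. We find an integer $b$ such that, almost surely, $X_r\leq L^b$ for all large $r$.

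Enlarge $b$ so that, at each point of the segment, $R_m$ has Lipschitz constant at most $\exp(L^b)$ on the unit polydisc around the jet of $f$. Note that $b$ is chosen before the weight.

The condition on $X_r$, the differential independence of $f$, and the condition on zeros in the proof of \ref{explicit} are Borel conditions on $(\omega,x_0)$. By Fubini's theorem, for almost every $x_0$ some $f$ satisfies all three. Fix such $x_0$ and $f$. A translation does not affect our estimates, so we take $x_0=0$.

Choose the weight of \ref{explicit} with $p=20(b+3)$, and choose $\Delta\in F$ entire of order at most $1$. Let $y$ be the generic solution given by \ref{glue} and \ref{extend}. Define $r_1$ by $\Lambda(r_1)=L^{1/20}$, and put $M=1+T(4r_1,y)$.

\smallskip\noindent{\bf Step 2: far from the origin.}
Let $r_1\leq|t|\leq r+3$ and $j\leq\ell$. By \ref{glue}(2),
$$|y^{(j)}(it)-f^{(j)}(it)|\leq\exp\big(CL^2-cL^{b+3}\big).$$
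Since $X_r\leq L^b$, we have $|R_m(f)(it)|\geq\exp(-2L^b)$ outside a set of measure at most $1/2$. For the same values of $t$ the Lipschitz bound gives
\begin{equation}\label{far}
\log|R_m(y)(it)|\geq-3L^b.
\end{equation}

\smallskip\noindent{\bf Step 3: near the origin.}
By \ref{repr}, write $y_i=G_i/G_0$ on $|z|<4r_1$, with $G_0(0)=1$ and $\log|G|\leq CM$. By \ref{clear}, the function $V=G_0^NR_m(y)$ is holomorphic and $\log|V|\leq L^{O(1)}M$ on $|z|<3r_1$.

Apply \ref{sub}(2) to $\log|G_0|$ on this disc. It shows that $\log|G_0(it)|\geq-CM\log r_1$ for $t\in[r_1,r_1+1]$ outside a set of measure $1/4$. With (\ref{far}), this gives a point of that segment where $\log|V|\geq-L^{O(1)}M$. We may therefore apply \ref{sub}(2) to $\log|V|$, on any unit segment of the axis with $|t|\leq r_1+1$. Moreover $\log|R_m(y)|\geq\log|V|-CNM$. Together with Step 2, this proves that every unit interval in $[-r-3,r+3]$ contains a $t$ with
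\begin{equation}\label{lower}
\log|R_m(y)(it)|\geq-L^{O(1)}M.
\end{equation}

\smallskip\noindent{\bf Step 4: the characteristic.}
Let $\Pi$ be the square $0\leq x\leq1$, $l\leq t\leq l+1$, where $l\in\ZZ$ and $|l|\leq r+1$. Let $\Pi_\kappa$ be the concentric open square of side $1+2\kappa$. We can choose $\kappa\geq L^{-O(1)}$ with $\Pi_{2\kappa}\subset S_1$. By \ref{explicit} and \ref{glue}(3), $H$ and $Hy$ are bounded by $\exp(L^{O(1)})$ on $\Pi_{2\kappa}$. By \ref{clear}, the function
$$U=\log\big|\big(H^NP_{m,0}(y),\ldots,H^NP_{m,n}(y)\big)\big|$$
is subharmonic and at most $L^{O(1)}$ on $\Pi_\kappa$.

On the axis $1/\Delta$ is moderate and $|1+e^{\lambda\psi}|\geq1/2$. Hence $\log|H|\geq-L^{O(1)}$ on the left side of $\Pi$. By (\ref{lower}), $U\geq-L^{O(1)}M$ at some point of that side.

Map $\Pi_\kappa$ conformally onto the unit disc, sending centre to centre. The image of $\Pi$ lies in the disc of radius $1-c\kappa^2$. By \ref{sub}(1), the Riesz mass of $U$ on $\Pi$ is at most $L^{O(1)}M$. The tuple defining $U$ represents $\si^my$, so $\mu_y(\Pi+m)\leq L^{O(1)}M$.

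The $O(r^2)$ squares $\Pi+m$ cover the disc $|z|\leq r$. Thus there is a constant $a$ such that, for all large $r$,
$$1+T(r,y)\leq\Lambda(r)^a\big(1+T(4r_1,y)\big).$$
Now $\Lambda(4r_1)\leq\Lambda(r_1)^4\leq\Lambda(r)^{1/2}$. So the value of $(1+T(r,y))/\Lambda(r)^{2a}$ at $r$ is at most its value at $4r_1$. As $4r_1\leq r-1$ for large $r$, this ratio is bounded. This proves (1) and (2).

Finally, let $q$ range over $\mathbb Q(i)[z]^n$ and $\ep$ over the positive rationals. Almost every $x_0$ is suitable for all these choices. The maps $q$ are dense in $C^\infty(I,\CC^n)$, and $y$ is close to $q$ on $I$ when $\ep$ is small and $\lambda$ is large.
\end{proof}

\begin{rem}\upshape
The solutions in (1) have hyper-order at most $1$. In general this cannot be lowered: by \cite{HK}, the equation $w(z+1)-w(z-1)+w'/w=w^2$ has no non-rational meromorphic solution of hyper-order less than $1$.
\end{rem}

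\section{An Example}

We apply \ref{main2} to the delay Painlev\'e equations. For (\ref{qcs}), Viallet \cite{Vi} found quadratic growth, assuming that a factorization pattern seen in the first iterates persists. We give an argument which covers both equations. It uses the continued fraction of Stieltjes, a classical tool for the Kac--van Moerbeke lattice (\cite{KM}, \cite{Mo2}).

Let $(\alpha,\beta)\neq(0,0)$ and $a_m=\alpha+\beta(z+m)$.

\begin{lem}\label{volterra}
Let $\theta\in\CC$, and let $U_m$, $m\in\ZZ$, be non-zero elements of a differential field extending $\CC(z)$ such that
\begin{equation}\label{lattice}
U_m'/U_m=a_{m+2}U_{m+1}+\beta U_m-a_{m-1}U_{m-1}+\theta.
\end{equation}
Then $U_m$ is a quotient of differential polynomials in $U_{-1},U_0$ over $\CC(z)$, of order $O(|m|)$ and degree $O(1+m^2)$.
\end{lem}

\begin{proof}
The substitution $U_m\mapsto U_{-1-m}$, $a_m\mapsto-a_{-m}$ preserves (\ref{lattice}) and the relation $a_{m+1}-a_m=\beta$. Nothing else about the non-zero elements $a_m$ will be used, so we may assume $m\geq0$.

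Define formal power series in $\xi$ by $G_m=U_m/(1-\xi G_{m+1})$. Let $\partial=D-(\theta\xi+\beta)\,d/d\xi$, and put
$$E_m=\frac{\partial G_m}{G_m}-\big(\theta+a_{m+1}G_{m+1}-a_mG_m+a_{m+1}U_m-a_{m-1}U_{m-1}\big).$$
Write $G=G_{m+1}$. Using $\xi GG_{m+2}=G-U_{m+1}$, we find
$$\partial(\xi G)=\xi GE_{m+1}+(1-\xi G)(a_{m+1}G-a_{m+2}U_{m+1})-a_m\xi GU_m.$$
Substitute this and (\ref{lattice}) in $\partial G_m/G_m=U_m'/U_m+\partial(\xi G)/(1-\xi G)$. Since $\xi GU_m/(1-\xi G)=G_m-U_m$, the result is $E_m=\xi GE_{m+1}/(1-\xi G)$. So $E_m$ is divisible by every power of $\xi$, and $E_m=0$.

Let $G_0=\sum s_j\xi^j$. Then $s_0=U_0$, and the equation $G_0E_0=0$ reads
$$a_{j+2}s_{j+1}=s_j'-\big((j+1)\theta+a_1U_0-a_{-1}U_{-1}\big)s_j+a_0\sum_{i=0}^js_is_{j-i}.$$
Hence $s_j$ is a differential polynomial in $U_{-1},U_0$ of order at most $j$ and degree at most $j+1$. For $e=0,1$ let $H_l^e=\det(s_{i+j+e})_{0\leq i,j<l}$. The formulas of Stieltjes (see \cite{Wa}) state that
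$$U_0U_1\cdots U_{2l+e}=H_{l+1}^e/H_l^e.$$
As $H_l^e$ has order $O(l)$ and degree $O(l^2)$, the lemma follows.
\end{proof}

\begin{cor}\label{painleve}
Equation \textup{(\ref{hk})} with $(\alpha,\beta)\neq(0,0)$, and equation \textup{(\ref{qcs})} with $b\neq0$, have meromorphic solutions $w$ of finite order such that $w(z)$ and $w(z-1)$ are differentially independent over $\CC(z)$.
\end{cor}

\begin{proof}
We work in $\CC(z)\langle Y\rangle$, with $Y=(w_{-1},w_0)$ and $w_m=\si^mw_0$. For (\ref{qcs}), the elements $U_m=w_m$ satisfy (\ref{lattice}) with $\alpha=-1/b$, $\beta=0$ and $\theta=a/b$.

For (\ref{hk}), put $p_m=w_m/a_m$ and $U_m=p_mp_{m+1}$. The equation becomes
$$p_m'/p_m=a_{m+1}U_m-a_{m-1}U_{m-1}-\gamma.$$
Adding two consecutive instances gives (\ref{lattice}) with $\theta=-2\gamma$. The elements $U_{-1}$ and $U_0$ are fixed differential rational functions of $Y$, and $p_{m+1}=U_m/p_m$.

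In both cases the degrees grow polynomially by \ref{volterra}, and \ref{main2} applies.
\end{proof}

\end{document}
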